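\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QS}{\texttt{QuickSort}}

\begin{document}

\title[A short proof for QuickSort symbol comparisons]{A short proof of the limit theorem for the number of symbol comparisons used by QuickSort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F25; secondary 68W40}
\keywords{QuickSort, symbol comparisons, probabilistic source, $L^p$-convergence, law of large numbers, de-Poissonization}

\begin{abstract}
When \QS{} sorts independent words from a probabilistic source, the number of symbol comparisons, centered and scaled linearly, converges in $L^p$ under a summability condition on the source. Fill (2013) deduced this from the limit theory for key comparisons. We give a short proof that uses none of that theory and computes no asymptotics of means. The comparisons are split into groups, each of which involves only finitely many pivots and so obeys the ordinary law of large numbers. Rosenthal's inequality then allows the groups to be summed. A few more lines pass from continuous to discrete time, without the stronger hypothesis previously needed for that step.
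\end{abstract}

\maketitle

\section{Introduction, related literature and summary}

\subsection{Introduction}\label{SSintro}
Let $X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.) \emph{keys}, each an infinite string of symbols. Hoare's algorithm \QS{}~\cite{hoare} puts $X_1,\ldots,X_n$ in lexicographic order by comparing one key, the \emph{pivot}, with all the others and then treating the smaller keys and the larger keys recursively. Two keys are compared by reading them from the left until they disagree. We study the total number $S_n$ of \emph{symbol comparisons} made in this way.

As in~\cite{fill}, we use the \emph{natural coupling}: the pivot of every sublist is its key of smallest index. All the $S_n$ are then functions of one sequence of keys, and it makes sense to ask for convergence in $L^p$.

\subsection{Review of related literature (\QS{} and \texttt{QuickSelect})}
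For the number $K_n$ of \emph{key} comparisons, R\'egnier~\cite{regnier} showed by a martingale argument that $(K_n-\EE K_n)/n$ converges, and R\"osler~\cite{rosler} obtained the limit law by the contraction method. The mean of $S_n$ was analyzed by Fill and Janson~\cite{fj} for fair bits and by Vall\'ee, Cl\'ement, Fill and Flajolet~\cite{vcff} for general sources.

Fill~\cite[Theorem~3.1]{fill} proved the limit theorem for symbol comparisons, with keys arriving in a Poisson process. Bindjeme and Fill~\cite{bf} showed that the limit is nondegenerate. Fill's proof, the only one we know of, writes the cost as a sum of key-comparison counts, one for each prefix. It then calls on four results about key comparisons \cite[Lemmas~2.4--2.7]{fill}: R\'egnier's theorem, the expansions of the mean in discrete and in continuous time, and the moment bounds of \cite[Lemma~5.3]{fj}. Those bounds rest in turn on convergence of the moments of $(K_n-\EE K_n)/n$. The law of the iterated logarithm is used to move R\'egnier's theorem to continuous time. The return to discrete time \cite[Theorem~4.1]{fill} takes a moderate deviation estimate, bounds on the derivative of the mean and a stronger condition on the source.

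The selection algorithm \texttt{QuickSelect} needs no centering, and Fill and Nakama \cite[Section~3]{fn} could treat it directly, applying the law of large numbers to one pivot at a time. Fill \cite[Section~1.3]{fill} reports an unsuccessful attempt to carry their approach over to \QS{}.

\subsection{Summary}
We show that the direct approach does work for \QS{} once comparisons are grouped by position and distance. Think of the keys as uniform points in $[0,1)$, and consider a group of pairs that all straddle one fixed interval, which we call a \emph{wall}. After a key has landed in the wall, no later pivot makes a comparison in the group. The group's count therefore obeys the law of large numbers, and its moments are bounded by those of a geometric variable times an independent Poisson variable. This observation (Lemma~\ref{Ltile}) replaces all four results on key comparisons.

Several ingredients are borrowed. Summing over prefixes and combining Poisson independence with Rosenthal's inequality are ideas of \cite[Section~5]{fj}, and the termwise passage to the limit is as in~\cite{fill}. The law of large numbers for a single pivot comes from~\cite{fn}. Our grouping is a Whitney decomposition of a triangle relative to its diagonal (cf.\ \cite[Chapter~VI]{stein}). The de-Poissonization adapts a familiar comparison for monotone functions of balls in bins \cite[Section~5.4]{mu}.

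\emph{Outline of the paper.} Section~\ref{Sprelim} sets up the model and states the textbook facts we use. Section~\ref{Smain} proves Fill's main theorem, and Section~\ref{Sdiscrete} deduces the discrete-time version under the same hypothesis.

\section{Background and preliminaries}\label{Sprelim}

\subsection{Probabilistic sources and seeds}\label{SSsource}
Let $\Sigma=\{0,\ldots,r-1\}$ be the alphabet and $\Sigma^*=\bigcup_{k\ge0}\Sigma^k$ the set of prefixes. The \emph{source} is the common law $\mu$ of the keys on $\Sigma^\infty$. Write $p_w$ for the probability that a key begins with $w$, and put
\[
q_k:=\sum_{w\in\Sigma^k}p_w^2 .
\]
This is the probability that two keys agree in their first $k$ symbols. We assume that $\mu$ has no atoms, as is automatic under condition~\eqref{cond} below, and we ignore prefixes with $p_w=0$.

As in~\cite{fn,vcff}, we replace keys by uniform variables. Let $F$ be the distribution function of $\mu$ for the lexicographic order, and call $U_i:=F(X_i)$ the \emph{seed} of $X_i$. The map $x\mapsto\sum_m x_m(r+1)^{-m}$ from words to real numbers is strictly increasing, so the usual probability integral transform applies. The seeds are thus i.i.d.\ uniform and almost surely in the same order as the keys.

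For each $k$, cut $[0,1)$ into consecutive intervals $I_w=[a_w,a_w+p_w)$, taking $w\in\Sigma^k$ in lexicographic order. Almost surely, $X_i$ begins with $w$ if and only if $U_i\in I_w$.

\subsection{The pairs compared by \QS{}}
Two seeds $x<y$ stay in the same sublist until a pivot is drawn from $[x,y]$, and that pivot is the earliest seed in $[x,y]$. This gives the classical rule
\begin{equation}\label{rule}
\text{$x$ and $y$ are compared iff one of them is the earliest seed in $[x,y]$.}
\end{equation}
In particular, $S_n$ is nondecreasing in $n$.

Now let the keys arrive at the jump times of a unit-rate Poisson process $N$ independent of them, and put $S(t):=S_{N(t)}$. For a Borel set $T\subseteq\{(x,y):0\le x<y<1\}$, let $K_T(t)$ be the number of compared pairs $(x,y)\in T$ among the seeds present at time $t$. The cost of comparing two keys equals the number of their common prefixes, counting the empty one. Hence
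\begin{equation}\label{prefix}
S(t)=\sum_{w\in\Sigma^*}K_{\Delta_w}(t),\qquad
\Delta_w:=\{(x,y)\in I_w\times I_w:x<y\}.
\end{equation}
Charging for all pairs, compared or not, gives the crude bound
\begin{equation}\label{crude}
\EE S(t)\le \frac{t^2}{2}\sum_{k\ge0}q_k .
\end{equation}

\subsection{Basic probability tools}
We write $|V|$ for the Lebesgue measure of a set $V$ and $\|\cdot\|_p$ for the $L^p$-norm. Besides the strong law of large numbers and the central limit theorem, we use three standard facts.

\emph{Poisson splitting} \cite[Chapter~5]{kingman}. The seeds falling in an interval $V\subseteq[0,1)$ arrive in a Poisson process of rate $|V|$. Their successive values are i.i.d.\ uniform on $V$ and independent of their arrival times. For disjoint intervals, these processes of times and values are independent.

\emph{Poisson moments.} For each real $s\ge0$,
\begin{equation}\label{poisson}
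\sup_{t\ge1}\,t^{-s}\,\EE(N(t)+2)^s<\infty .
\end{equation}
For integer $s$ the expectation is a polynomial in $t$ of degree $s$, and Jensen's inequality gives the other cases.

\emph{Rosenthal's inequality} \cite[Theorem~3]{rosenthal}. For each real $p\ge2$ there is a constant $b_p$ such that any finitely many independent mean-zero variables $\xi_i$ satisfy
\begin{equation}\label{rosenthal}
\EE\Bigl|\sum_i\xi_i\Bigr|^p\le b_p\Bigl[\sum_i\EE|\xi_i|^p+\Bigl(\sum_i\EE\xi_i^2\Bigr)^{p/2}\Bigr].
\end{equation}

\section{Main result (in continuous time): Convergence in $L^p$}\label{Smain}

The following is Theorem~3.1 of~\cite{fill}.

\begin{theorem}\label{Tmain}
Let $p\in[2,\infty)$, and suppose that the source satisfies
\begin{equation}\label{cond}
\sum_{k=0}^\infty q_k^{1/p}=\sum_{k=0}^\infty\Bigl(\sum_{w\in\Sigma^k}p_w^2\Bigr)^{1/p}<\infty .
\end{equation}
Then there is a random variable $Y$, a function of the keys alone, such that
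\[
Y(t):=\frac{S(t)-\EE S(t)}{t}\longrightarrow Y\quad\text{in $L^p$ as $t\to\infty$.}
\]
Consequently $Y(t)\to Y$ in distribution, the moments of order at most $p$ converge, and $\EE Y=0$.
\end{theorem}

\begin{remark}
(a) That $Y$ depends only on the keys, and hence is independent of $N$, is not part of the statement in~\cite{fill}. We record it for use in Section~\ref{Sdiscrete}.

(b) The mean will be subtracted one group of comparisons at a time. This is why its growth rate and its possible periodic terms (see \cite[Remark~3.2(e)]{fill}) play no part in the proof.
\end{remark}

We prepare by studying a single group.

\begin{definition}
A nonempty Borel set $T$ of pairs $x<y$ is a \emph{tile}, with \emph{wall} $W$ and \emph{window} $V$, if $W$ and $V$ are subintervals of $[0,1)$ such that $|W|\ge|V|/5$ and
\[
W\subseteq(x,y)\subseteq[x,y]\subseteq V\qquad\text{for every pair $x<y$ in $T$.}
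\]
\end{definition}

\begin{lemma}\label{Ltile}
Let $T$ be a tile with window $V$, and let $s\in[2,\infty)$.
\begin{enumerate}
\item[(a)] For $t\ge1$ we have $\EE(K_T(t)/t)^s\le c_s|V|^2$, where $c_s$ depends only on $s$.
\item[(b)] As $t\to\infty$, $K_T(t)/t$ converges almost surely and in $L^s$ to a function of the keys alone.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{rule}, the earlier member of any compared pair in $T$ arrives before the first seed in the wall $W$. Both parts follow from this.

(a) Let $\tau$ be the number of seeds that fall in $V$ before the first one falls in $W$. Let $M$ be the number of seeds in $V$ at time $t$. Then
\[
K_T(t)\le\tau\,(M-1)^+ .
\]
By Poisson splitting, $\tau$ and $M$ are independent, $\PP(\tau\ge m)\le(4/5)^m$ for $m\ge0$, and $M$ is Poisson with mean $|V|t$. Thus $\EE\tau^s$ is bounded in terms of $s$ alone, while
\[
\EE\bigl[(M-1)^+\bigr]^s\le\EE\bigl[M(M-1)M^{s-2}\bigr]=(|V|t)^2\,\EE(M+2)^{s-2}.
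\]
Since $M\le N(t)$, \eqref{poisson} bounds the last expectation by a constant times $t^{s-2}$.

(b) Let $\sigma$ be the index of the first seed in $W$, which is finite almost surely. Let $G_a$ be the set of points $y$ such that $U_a$ and $y$, put in increasing order, form a pair in $T$ with none of $U_1,\ldots,U_{a-1}$ between them. By~\eqref{rule},
\[
K_T(t)=\sum_{a<\sigma}\#\{b:a<b\le N(t),\ U_b\in G_a\}.
\]
For each fixed $a$, the set $G_a$ is determined by $U_1,\ldots,U_a$. Apply the strong law conditionally on these seeds, and use $N(t)/t\to1$: the $a$th count divided by $t$ tends to $|G_a|$ almost surely. Hence $K_T(t)/t\to\sum_{a<\sigma}|G_a|$ almost surely. By~(a) the variables $K_T(t)/t$, $t\ge1$, are bounded in $L^{s+1}$, so they also converge in $L^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
We first cut each triangle $\Delta_w$ into tiles. For integers $j\ge2$ and $0\le i<2^j$, put $h:=2^{-j}p_w$ and $z:=a_w+ih$, and let
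\[
T(w,j,i):=\{(x,y)\in\Delta_w:\ z\le x<z+h,\ \ 2h\le y-x<4h\}.
\]
These sets partition $\Delta_w$, because $y-x$ determines $j$ and then $x$ determines $i$. Discard the empty ones. Each of the others is a tile, with wall $(z+h,z+2h)$ and window $V_T:=[z,z+5h)\cap I_w$.

For $k\ge0$, $j\ge2$ and $\ell\in\{0,\ldots,4\}$, let $\mathcal F_{k,j,\ell}$ be the finite family of tiles $T(w,j,i)$ with $w\in\Sigma^k$ and $i\equiv\ell\pmod5$, and put
\[
Z_{k,j,\ell}(t):=\sum_{T\in\mathcal F_{k,j,\ell}}\frac{K_T(t)-\EE K_T(t)}{t}.
\]
By Lemma~\ref{Ltile}(b), this converges in $L^p$ to a function $Z_{k,j,\ell}(\infty)$ of the keys. By~\eqref{crude} and~\eqref{cond} we have $\EE S(t)<\infty$. So we may subtract expectations term by term in~\eqref{prefix}, obtaining
\[
Y(t)=\sum_{k,j,\ell}Z_{k,j,\ell}(t)\qquad\text{almost surely.}
\]

The windows of one family are disjoint. Those inside $I_w$ have total length at most $p_w$, and each has length at most $5\cdot2^{-j}p_w$. Therefore
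\[
\sum_{T\in\mathcal F_{k,j,\ell}}|V_T|^2\le5\cdot2^{-j}q_k .
\]
Lemma~\ref{Lsum} below turns this into
\[
\|Z_{k,j,\ell}(t)\|_p\le(5c_p')^{1/p}\,2^{-j/p}\,q_k^{1/p}
\]
for all $t\ge1$, and hence also for $t=\infty$. By~\eqref{cond}, the right side is summable over $(k,j,\ell)$. So the series $Y:=\sum_{k,j,\ell}Z_{k,j,\ell}(\infty)$ converges in $L^p$ to a function of the keys, and dominated convergence for series gives
\[
\|Y(t)-Y\|_p\le\sum_{k,j,\ell}\|Z_{k,j,\ell}(t)-Z_{k,j,\ell}(\infty)\|_p\longrightarrow0 .
\]
The remaining assertions follow from $L^p$-convergence and $\EE Y(t)=0$.
\end{proof}

\begin{lemma}\label{Lsum}
For each $p\in[2,\infty)$ there is a constant $c_p'$ such that, for every finite family $\mathcal F$ of tiles with disjoint windows $V_T$ and every $t\ge1$,
\[
\EE\Bigl|\sum_{T\in\mathcal F}\frac{K_T(t)-\EE K_T(t)}{t}\Bigr|^p\le c_p'\sum_{T\in\mathcal F}|V_T|^2 .
\]
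\end{lemma}

\begin{proof}
By~\eqref{rule}, $K_T(t)$ depends only on the seeds in $V_T$ and their arrival times, so the summands are independent. Put $A:=\sum_T|V_T|^2$, and note that $A\le1$. By~\eqref{rosenthal} and Lemma~\ref{Ltile}(a), the left side is at most
\[
b_p\bigl[2^pc_pA+(c_2A)^{p/2}\bigr]\le b_p\bigl(2^pc_p+c_2^{p/2}\bigr)A .\qedhere
\]
\end{proof}

\begin{remark}
The proof also covers the infinite alphabet $\Sigma=\{0,1,2,\ldots\}$. The seeds are still uniform, since coding the symbol $m$ as $1^m0$ embeds words into binary words in an order-preserving way. The families $\mathcal F_{k,j,\ell}$ may now be infinite. But Lemma~\ref{Lsum}, applied to finite subfamilies, shows that the series defining $Z_{k,j,\ell}(t)$ converges in $L^p$ uniformly in $t\ge1$. So $Z_{k,j,\ell}(t)$ obeys the same bound and still has a limit depending only on the keys.
\end{remark}

\section{Discrete time}\label{Sdiscrete}

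Theorem~4.1 of~\cite{fill} reaches the next conclusion by assuming~\eqref{cond} with some $p'>p$ in place of $p$. The condition for $p$ itself is enough.

\begin{theorem}\label{Tdiscrete}
Under the hypotheses of Theorem~\ref{Tmain}, and with the same limit $Y$,
\[
\frac{S_n-\EE S_n}{n}\longrightarrow Y\quad\text{in $L^p$ as $n\to\infty$.}
\]
Hence the distributions converge, and so do the moments of order at most $p$.
\end{theorem}

\begin{proof}
Center $S_n$ at the continuous-time mean $\EE S(n)$, and put
\[
D_n:=\frac{S_n-\EE S(n)}{n}-Y .
\]
This is a function of the keys, so it is independent of $N(n)$. Because $S_m$ is nondecreasing in $m$, we have $Y(n)-Y\ge D_n$ when $N(n)\ge n$, and $Y(n)-Y\le D_n$ when $N(n)\le n$. Taking positive and negative parts, we get
\[
\EE|Y(n)-Y|^p\ \ge\ \PP(N(n)\ge n)\,\EE(D_n^+)^p+\PP(N(n)\le n)\,\EE(D_n^-)^p .
\]
The left side tends to $0$ by Theorem~\ref{Tmain}, and both probabilities tend to $1/2$ by the central limit theorem. Hence $D_n\to0$ in $L^p$. Since $\EE Y=0$,
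\[
\frac{S_n-\EE S_n}{n}-Y=D_n-\EE D_n\longrightarrow0\quad\text{in $L^p$.}\qedhere
\]
\end{proof}

\begin{remark}
The empty prefix in~\eqref{prefix} contributes exactly the number of key comparisons. Keeping only $k=0$ in the proofs above therefore shows that $(K_n-\EE K_n)/n$ converges in $L^p$ for every finite $p$. Thus the argument also proves the $L^p$ part of R\'egnier's theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bf}
\textsc{Bindjeme, P.} and \textsc{Fill, J.~A.} (2012). The limiting distribution for the number of symbol comparisons used by QuickSort is nondegenerate (extended abstract). In \emph{AofA'12, Discrete Math. Theor. Comput. Sci. Proc.} \textbf{AQ}. arXiv:1201.6444.

\bibitem{fill}
\textsc{Fill, J.~A.} (2013). Distributional convergence for the number of symbol comparisons used by QuickSort. \emph{Ann. Appl. Probab.} \textbf{23} 1129--1147. arXiv:1202.2601.

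\bibitem{fj}
\textsc{Fill, J.~A.} and \textsc{Janson, S.} (2012). The number of bit comparisons used by Quicksort: An average-case analysis. \emph{Electron. J. Probab.} \textbf{17}. arXiv:1202.2595.

\bibitem{fn}
\textsc{Fill, J.~A.} and \textsc{Nakama, T.} (2013). Distributional convergence for the number of symbol comparisons used by QuickSelect. \emph{Adv. in Appl. Probab.} \textbf{45} 425--450. arXiv:1202.2599.

\bibitem{hoare}
\textsc{Hoare, C.~A.~R.} (1962). Quicksort. \emph{Comput. J.} \textbf{5} 10--15.

\bibitem{kingman}
\textsc{Kingman, J.~F.~C.} (1993). \emph{Poisson Processes}. Oxford Univ. Press, Oxford.

\bibitem{mu}
\textsc{Mitzenmacher, M.} and \textsc{Upfal, E.} (2005). \emph{Probability and Computing}. Cambridge Univ. Press, Cambridge.

\bibitem{regnier}
\textsc{R\'egnier, M.} (1989). A limiting distribution for quicksort. \emph{RAIRO Inform. Th\'eor. Appl.} \textbf{23} 335--343.

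\bibitem{rosenthal}
\textsc{Rosenthal, H.~P.} (1970). On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables. \emph{Israel J. Math.} \textbf{8} 273--303.

\bibitem{rosler}
\textsc{R\"osler, U.} (1991). A limit theorem for ``Quicksort''. \emph{RAIRO Inform. Th\'eor. Appl.} \textbf{25} 85--100.

\bibitem{stein}
\textsc{Stein, E.~M.} (1970). \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton Univ. Press, Princeton, NJ.

\bibitem{vcff}
\textsc{Vall\'ee, B.}, \textsc{Cl\'ement, J.}, \textsc{Fill, J.~A.} and \textsc{Flajolet, P.} (2009). The number of symbol comparisons in QuickSort and QuickSelect. In \emph{Automata, Languages and Programming, Part I. Lecture Notes in Computer Science} \textbf{5555} 750--763. Springer, Berlin.

\end{thebibliography}

\end{document}
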